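\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title{A short proof that annihilating branching Brownian motion has a linear interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahlberg, Angel and Kolesnik proved that branching Brownian populations which annihilate on contact can coexist, and that the interface between two ordered populations then has an asymptotic speed, whose law is atomless with support $[-\sqrt2,\sqrt2]$. We give a short proof. The existence of the speed and the absence of atoms are obtained together, from the toss of one fair coin. The only results we import are Biggins' theorem on additive martingales and the classical travelling wave theorem of Kolmogorov, Petrovskii and Piskunov.
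\end{abstract}

\section{Introduction}

In {\bf branching Brownian motion} (BBM), particles follow independent Brownian paths on the real line, and each one is replaced, at rate one, by two particles at its current position. {\bf Annihilating branching Brownian motion} (ABBM), introduced by Ahlberg, Angel and Kolesnik \cite{AAK}, adds competition. Every particle has one of $k$ types, which its children inherit, and two particles of different types disappear as soon as they meet. We give a short proof of the two main theorems of \cite{AAK}.

Configurations are always finite. We call one {\bf non-trivial} if no point carries two different types. {\bf Coexistence} is the event $\cC$ that each of the $k$ types is present at all times.

\begin{thm}[\cite{AAK}]\label{T_coex}
For every $k\ge2$, and every non-trivial initial configuration containing all $k$ types, $\P(\cC)>0$.
\end{thm}

When $k=2$ we call the types {\bf positive} and {\bf negative}. A configuration is {\bf ordered} if each negative particle is strictly to the left of each positive one. (For the opposite order, exchange the names.) Particles cannot pass an opponent without meeting it, so an ordered configuration stays ordered. On $\cC$, write $I_-(t)$ and $I_+(t)$ for the largest negative and the smallest positive position at time $t$. Their average $I(t)$ is the {\bf interface}.

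\begin{thm}[\cite{AAK}]\label{T_speed}
Start from an ordered configuration containing both types. Almost surely on $\cC$, the ratios $I_-(t)/t$, $I(t)/t$ and $I_+(t)/t$ converge to a common limit $\lambda_*$. Under $\P(\,\cdot\mid\cC)$, the law of $\lambda_*$ is atomless and its support is $[-\sqrt2,\sqrt2]$.
\end{thm}

The idea is as follows. Fix $\lambda$, and consider the event that the types coexist and $\lambda$ lies between $\liminf I_-(t)/t$ and $\limsup I_+(t)/t$. If all these events are null, then the speed exists and has no atoms. On such an event the two populations must be in exact balance at speed $\lambda$, and one additional particle destroys the balance. We let a fair coin decide whether that particle is born. The event then has probability at most $1/2$ from every starting point, and L\'evy's 0--1 law makes it null.

\subsection{Background}

Two-type annihilation without branching was analyzed by Bramson and Lebowitz \cite{BL}. With branching, on a finite connected graph, Ahlberg, Griffiths, Janson and Morris \cite{AGJM} showed that two types cannot coexist. Both couplings used below originate in their paper and were carried over to ABBM in \cite{AAK}; we only write them in a more compact form. The second is akin to the tracers of Cabezas, Rolla and Sidoravicius \cite{CRS}. The combination of a uniform bound with L\'evy's law is also from \cite{AGJM}.

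The only earlier proof of Theorems \ref{T_coex} and \ref{T_speed} known to us is that of \cite{AAK}. From it we keep the comparison of additive martingales, the Gaussian profile of particle numbers in Proposition \ref{P_dom}, and the plan of playing near-critical martingales against the maximum at speeds $\pm\sqrt2$. Its three most technical parts are removed.
\begin{itemize}
\item In \cite{AAK}, the particles that carry an additive martingale are localized by Gaussian estimates and an interpolation in time. We use the single inequality \eqref{E_tilt} instead.
\item In \cite{AAK}, ABBM is compared in total variation with a process whose first branching is suppressed. The coin replaces this auxiliary process and the estimate.
\item In \cite{AAK}, the speeds $\pm\sqrt2$ are excluded using the derivative martingale, a theorem of Madaule \cite{Mad}, and the ergodic theorem of Arguin, Bovier and Kistler \cite{ABK}. We use none of these. Lemma \ref{L_crit}, proved from the classical travelling wave theorem, is enough.
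\end{itemize}

\subsection{Outline}

Section \ref{S_BBM} states the two classical theorems and proves Lemma \ref{L_crit}, which is needed only for the speeds $\pm\sqrt2$. Section \ref{S_coex} proves Theorem \ref{T_coex}, in a form that also gives the support of $\lambda_*$. The coin argument is in Section \ref{S_coin}, and Theorem \ref{T_speed} is deduced in Section \ref{S_speed}. Section \ref{S_ext} comments on the scope of the method.

\section{BBM and its martingales}\label{S_BBM}

We identify a configuration with its counting measure. In this section $B=(B_t)_{t\ge0}$ is a BBM with a non-empty initial configuration, $(\cF_t)$ is its natural filtration, and $M(t)$ is its largest position at time $t$. Sums and products over $y\in B_t$ count multiplicities. The BBM is {\bf standard} if $B_0=\delta_0$.

\subsection{Additive martingales}

For $\lambda\in\R$ put $\hat\lambda=1+\lambda^2/2$. The {\bf additive martingale}
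\[
W_\lambda(t)=e^{-\hat\lambda t}\int e^{\lambda x}\,dB_t(x)
\]
is non-negative, so it has a finite almost sure limit $W_\lambda$. By the branching property at time $s$,
\begin{equation}\label{E_branch}
W_\lambda=\sum_{y\in B_s}e^{\lambda y-\hat\lambda s}\,W_\lambda^{(y)},
\end{equation}
where, given $\cF_s$, the $W_\lambda^{(y)}$ are the limits for independent standard BBMs. Also, $e^{\sqrt2M(t)-2t}\le W_{\sqrt2}(t)$, so almost surely
\begin{equation}\label{E_max}
\limsup_{t\to\infty}M(t)/t\le\sqrt2.
\end{equation}

\begin{thm}[Biggins \cite{Big77,Big92}]\label{T_Big}
For a standard BBM and $|\lambda|<\sqrt2$, we have $\E W_\lambda=1$ and $\P(W_\lambda>0)=1$, and $W_\mu\to W_\lambda$ in probability as $\mu\to\lambda$.
\end{thm}

By \eqref{E_branch} with $s=0$, positivity and continuity hold for every initial configuration.

\subsection{The critical travelling wave}

Let $m(t)$ be the median of $M(t)$ for a standard BBM. The following is the theorem of Kolmogorov, Petrovskii and Piskunov \cite{KPP}, in the probabilistic language of McKean \cite{McK}.

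\begin{thm}[\cite{KPP,McK}]\label{T_KPP}
Let $B$ be standard. Exactly one continuous non-decreasing function $w:\R\to[0,1]$ satisfies $w(0)=1/2$ and
\begin{equation}\label{E_wave}
w(x)=\E\prod_{y\in B_s}w(x+\sqrt2s-y),\qquad x\in\R,\ s\ge0.
\end{equation}
It takes values in $(0,1)$, with $w(-\infty)=0$ and $w(\infty)=1$. As $t\to\infty$, we have $\P(M(t)\le m(t)+x)\to w(x)$ uniformly in $x$, and $m(t)-m(t-s)\to\sqrt2s$ for each fixed $s$.
\end{thm}

By McKean's formula, \eqref{E_wave} says that $w(x-\sqrt2t)$ solves $u_t=\frac12u_{xx}+u^2-u$. So the first assertion is the usual uniqueness of the monotone wave of speed $\sqrt2$.

\subsection{Two limits at the critical speed}

The next lemma shows that the maximum and the near-critical additive martingales measure the same quantity. The product martingale and the first limit in \eqref{E_weak} are due to Lalley and Sellke \cite{LS}. The second limit is a weak form of Madaule's theorem \cite{Mad}. We prove the lemma in full.

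\begin{lemma}\label{L_crit}
For every BBM, the product $\prod_{y\in B_t}w(\sqrt2t-y)$ converges almost surely to a limit $\Pi\in(0,1)$. There are constants $c_\lambda>0$, not depending on $B_0$, such that for every event $A$ of the underlying probability space,
\begin{equation}\label{E_weak}
\lim_{t\to\infty}\P\big(A\cap\{M(t)\le m(t)\}\big)
=\E[\Pi\one_A]
=\lim_{\lambda\uparrow\sqrt2}\E\big[e^{-c_\lambda W_\lambda}\one_A\big].
\end{equation}
\end{lemma}

\begin{proof}
For $0<\lambda<\sqrt2$ and a standard BBM, set
\[
v_\lambda(x)=\E\exp(-c_\lambda e^{-\lambda x}W_\lambda),
\]
with $c_\lambda$ chosen so that $v_\lambda(0)=1/2$. This is possible since $0<W_\lambda<\infty$. As $ue^{-u}\le1$, we have $0\le v_\lambda'\le\sqrt2$. For any BBM, \eqref{E_branch} gives
\begin{equation}\label{E_cond}
\E\big[\exp(-c_\lambda e^{-\lambda x}W_\lambda)\,\big|\,\cF_s\big]
=\prod_{y\in B_s}v_\lambda\big(x+s\hat\lambda/\lambda-y\big).
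\end{equation}
Take expectations in the standard case and let $\lambda\uparrow\sqrt2$, so that $\hat\lambda/\lambda\to\sqrt2$. We see that every locally uniform subsequential limit of $v_\lambda$ satisfies \eqref{E_wave}. By Arzel\`a--Ascoli and uniqueness, $v_\lambda\to w$ locally uniformly.

By \eqref{E_wave}, $\Pi_x(t)=\prod_{y\in B_t}w(x+\sqrt2t-y)$ is a bounded martingale. Call its limit $\Pi_x$, so that $\Pi=\Pi_0$. For $a>0$, Jensen's inequality gives $v_\lambda(x+a)\le v_\lambda(x)^{e^{-\lambda a}}$. Hence $w(x+a)\le w(x)^\theta$ with $\theta=e^{-\sqrt2a}$, and therefore $\Pi_a\le\Pi^\theta$ and $\Pi\le\Pi_{-a}^\theta$. It follows that
\[
\P(\Pi=0)\le1-\E\Pi_a,\qquad \P(\Pi=1)\le\E\Pi_{-a}.
\]
Both bounds tend to $0$ as $a\to\infty$, because $\E\Pi_x=\prod_{y\in B_0}w(x-y)$.

Finally, let $G_n$ be either $\one_{\{M(t_n)\le m(t_n)\}}$ with $t_n\to\infty$, or $\exp(-c_{\lambda_n}W_{\lambda_n})$ with $\lambda_n\uparrow\sqrt2$. For fixed $s$, almost surely,
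\[
\E[G_n\mid\cF_s]\longrightarrow\prod_{y\in B_s}w(\sqrt2s-y)=\E[\Pi\mid\cF_s].
\]
In the first case this follows from the branching property and Theorem \ref{T_KPP}, and in the second from \eqref{E_cond}. So $\E[G_nY]\to\E[\Pi Y]$ for every bounded $\cF_s$-measurable $Y$. Since $0\le G_n\le1$, the same holds for $L^1$ limits of such variables. Taking $Y=\P(A\mid\cF_\infty)$ gives \eqref{E_weak}.
\end{proof}

\section{Coexistence}\label{S_coex}

\subsection{Merging systems}

Both couplings are instances of one construction. In a {\bf merging system}, each particle carries a label in $\Z^d$. Particles move and branch as in BBM, and children inherit labels. Certain pairs of distinct labels are declared to {\bf react}. When two particles with reacting labels meet, they are replaced by one particle labelled by the sum, or by nothing if the sum is zero.

Initially, no reacting pair will share a position. Almost surely three particles never meet at a positive time, and mergers reduce the population, so the process is defined for all times. By the strong Markov property, we may regard a merged particle as the continuation of either of the two it replaces.

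For the {\bf conservative coupling} \cite{AGJM,AAK}, label type $i$ by the unit vector $e_i\in\Z^k$. Let $e_i$ and $e_j$ react for $i\ne j$, and let nothing else react. The configurations $\Xi^i_t$ of particles labelled $e_i$ form an ABBM. The particles whose label has $i$th entry $1$ form a BBM $B^i$, since they are neither created nor lost in mergers. A particle labelled $e_i+e_j$ belongs to both $B^i$ and $B^j$, so
\begin{equation}\label{E_sand}
B^i_t-\sum_{j\ne i}B^j_t\ \le\ \Xi^i_t\ \le\ B^i_t.
\end{equation}
A superscript $i$ on $W_\lambda$, $M$ or $\Pi$ refers to $B^i$.

\subsection{Prescribing the speeds of the types}

Given a non-trivial initial configuration, choose one particle of each type, and number the types so that the chosen particles are in increasing order.

\begin{prop}\label{P_dom}
Let $-\sqrt2<\lambda_1<\dots<\lambda_k<\sqrt2$. With positive probability,
\begin{equation}\label{E_dom}
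W^i_{\lambda_i}>\sum_{j\ne i}W^j_{\lambda_i}\qquad\text{for all }i.
\end{equation}
\end{prop}

\begin{proof}
Fix $L>0$ so large that $e^4\sum_{j\ne i}e^{-L(\lambda_i-\lambda_j)^2/2}<1$ for all $i$, and put $n_j=\lceil ne^{-L\lambda_j^2/2}\rceil$. Let $\phi$ be an increasing bijection of $\R$ taking the chosen particle of type $j$ to $L\lambda_j$, for each $j$. The paths $(1-t)x+t\phi(x)$, $0\le t\le1$, from distinct initial positions $x$ never meet, and all descendants of each initial particle may stay in a thin tube around its path. So for every $n$, the following has positive probability up to time $1$: there is no merger; the chosen particle of type $j$ grows into a family of exactly $n_j$, for each $j$; the other initial particles do not branch; and every particle ends within distance $1$ of $\phi(x)$, where $x$ is the initial position of its ancestor.

Condition on this event and apply \eqref{E_branch} with $s=1$. The chosen family of type $j$ contributes to $e^{\hat\lambda_i}W^j_{\lambda_i}$ an amount within a factor $e^{\sqrt2}$ of $e^{L\lambda_i\lambda_j}$ times a sum of $n_j$ independent standard limits, each of mean one. The contribution of the other particles has mean bounded in $n$. By the law of large numbers, with conditional probability tending to $1$ as $n\to\infty$, each $e^{\hat\lambda_i}W^j_{\lambda_i}$ is within a factor $e^2$ of
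\[
n\,e^{L\lambda_i\lambda_j-L\lambda_j^2/2}
=n\,e^{L\lambda_i^2/2}\,e^{-L(\lambda_i-\lambda_j)^2/2}.
\]
By the choice of $L$, this implies \eqref{E_dom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_coex}]
On the event \eqref{E_dom}, the first inequality in \eqref{E_sand} gives $\int e^{\lambda_ix}\,d\Xi^i_t>0$ for all $i$ and all large $t$. An extinct type never returns, so $\cC$ occurs.
\end{proof}

\section{Exact balance is impossible}\label{S_coin}

From now on $k=2$, and we describe ABBM by the signed measure $\Xi_t=\Xi^+_t-\Xi^-_t$. We allow ordered configurations that lack a type; from these, $\cC$ cannot occur.

\subsection{Doubling a particle}

The following is the marked-particle coupling of \cite{AGJM,AAK}, written as a merging system.

\begin{lemma}\label{L_extra}
Let $\eta'$ be obtained from a non-trivial configuration $\eta$ by doubling one particle. ABBMs started from $\eta$ and $\eta'$ can be coupled so that their difference, taken in a suitable order, is a BBM started from one particle.
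\end{lemma}

\begin{proof}
Use the labels $(1,1)$, $(-1,-1)$, $(0,1)$ and $(-1,0)$. Two labels react if, in some coordinate, one has entry $1$ and the other $-1$. The possible mergers are
\[
(1,1)+(-1,-1)=0,\quad (1,1)+(-1,0)=(0,1),\quad (-1,-1)+(0,1)=(-1,0).
\]
Label the particles of $\eta$ by $\pm(1,1)$ according to their sign. Label the additional particle $(0,1)$ if it is positive, and $(-1,0)$ if it is negative.

For $i=1,2$, let $\Xi^{(i)}_t$ be the signed measure that gives each particle the $i$th entry of its label as its charge. Opposite charges annihilate on contact. Every other merger involves a particle of charge zero and leaves $\Xi^{(i)}$ unchanged. So $\Xi^{(1)}$ and $\Xi^{(2)}$ are ABBMs, one started from $\eta$ and the other from $\eta'$. The difference $\Xi^{(2)}-\Xi^{(1)}$ counts the particles labelled $(0,1)$ or $(-1,0)$. A merger either does not involve these particles or replaces one of them by another at the same point. Hence they form a BBM.
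\end{proof}

\subsection{A fair coin}

An event for ABBM is {\bf shift invariant} if, for every $s\ge0$, it occurs for $(\Xi_t)_{t\ge0}$ exactly when it occurs for $(\Xi_{s+t})_{t\ge0}$.

\begin{prop}\label{P_coin}
Let $E\subseteq\cC$ be shift invariant. Suppose that there are functions $f_t:\R\to(0,\infty)$ such that
\begin{enumerate}
\item[(a)] for every BBM, $\int f_t\,dB_t$ almost surely has a positive limit;
\item[(b)] from every ordered configuration, $\int f_t\,d\Xi_t\to0$ almost surely on $E$.
\end{enumerate}
Then $\P(E)=0$ from every ordered configuration.
\end{prop}

\begin{proof}
Let $h(\xi)$ be the probability of $E$ when starting from an ordered $\xi$. If $\eta'$ comes from an ordered $\eta$ by doubling a particle, then $\eta'$ is ordered too. By (a) and (b), the two processes in Lemma \ref{L_extra} almost surely do not both satisfy $E$. Thus
\[
h(\eta)+h(\eta')\le1.
\]

Now generate the branching as follows. Each particle has a Poisson clock of rate $2$. At each ring a fair coin is tossed, and the particle splits if it shows heads. Let $\tau$ be the first ring of a living particle. If $\tau=\infty$, then almost surely all particles are annihilated and $E$ fails. Otherwise, let $\eta$ be the configuration just before $\tau$, and $\eta'$ the result of doubling the particle whose clock rings. The coin chooses between these two. By the strong Markov property and shift invariance,
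\[
h(\xi)=\E\Big[\one_{\{\tau<\infty\}}\frac{h(\eta)+h(\eta')}2\Big]\le\frac12 .
\]
This holds for every ordered $\xi$, so $\P(E\mid\Xi_s,\,s\le n)=h(\Xi_n)\le1/2$ for all $n$. By L\'evy's 0--1 law the left side tends to $\one_E$ almost surely. Hence $\P(E)=0$.
\end{proof}

\section{The speed of the interface}\label{S_speed}

Start from an ordered configuration containing both types. In the conservative coupling $\Xi_t=B^+_t-B^-_t$, so almost surely
\[
Z_\lambda(t):=e^{-\hat\lambda t}\int e^{\lambda x}\,d\Xi_t(x)\ \longrightarrow\ Z_\lambda:=W^+_\lambda-W^-_\lambda .
\]
On $\cC$ define
\[
\ell=\liminf_{t\to\infty}\frac{I_-(t)}t,\qquad r=\limsup_{t\to\infty}\frac{I_+(t)}t.
\]
Reflecting space and exchanging the types preserves both the dynamics and the order, and sends $(\ell,r,Z_\lambda)$ to $(-r,-\ell,-Z_{-\lambda})$. We refer to this as {\bf symmetry}. By \eqref{E_max} and symmetry, $-\sqrt2\le\ell\le r\le\sqrt2$ almost surely on $\cC$.

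\subsection{Locating the interface}

\begin{lemma}\label{L_sign}
Fix $\lambda\in\R$. Almost surely on $\cC$, if $Z_\lambda>0$ then $r\le\lambda$, and if $Z_\lambda<0$ then $\ell\ge\lambda$.
\end{lemma}

\begin{proof}
Let $\eps>0$. Every positive particle is at some $x\ge I_+(t)$, where $e^{\lambda x}\le e^{-\eps I_+(t)}e^{(\lambda+\eps)x}$. Discarding the negative particles and using $\Xi^+_t\le B^+_t$, we get
\begin{equation}\label{E_tilt}
Z_\lambda(t)\le\exp\Big(\eps\big[(\lambda+\eps/2)t-I_+(t)\big]\Big)\,W^+_{\lambda+\eps}(t).
\end{equation}
The last factor has a finite limit. So if $Z_\lambda>0$, then $I_+(t)\le(\lambda+\eps/2)t+O(1)$. Let $\eps\downarrow0$ along a sequence. The second claim follows by symmetry.
\end{proof}

\subsection{Existence and law of the speed}

\begin{prop}\label{P_null}
For every $\lambda\in[-\sqrt2,\sqrt2]$, the event $E_\lambda=\cC\cap\{\ell\le\lambda\le r\}$ has probability zero.
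\end{prop}

\begin{proof}
The event $E_\lambda$ is shift invariant, so it suffices to find functions $f_t$ as in Proposition \ref{P_coin}. By Lemma \ref{L_sign}, for each fixed $\mu$, almost surely on $E_\lambda$,
\begin{equation}\label{E_signs}
Z_\mu\le0\ \text{ if }\mu<\lambda,\qquad Z_\mu\ge0\ \text{ if }\mu>\lambda.
\end{equation}

{\bf Case 1: $|\lambda|<\sqrt2$.} Take $f_t(x)=e^{\lambda x-\hat\lambda t}$. Theorem \ref{T_Big} gives (a). It also gives $Z_\mu\to Z_\lambda$ in probability as $\mu\to\lambda$. So \eqref{E_signs} forces $Z_\lambda=0$ almost surely on $E_\lambda$, which is (b).

{\bf Case 2: $|\lambda|=\sqrt2$.} By symmetry we may assume $\lambda=\sqrt2$. Take $f_t(x)=-\log w(\sqrt2t-x)$. Lemma \ref{L_crit} gives (a), and shows that
\[
\int f_t\,d\Xi_t\longrightarrow\log\Pi^--\log\Pi^+ .
\]
Let $A$ be any event contained in $E_\lambda$. On $A$ the rightmost unmerged particle is always positive, and the merged particles belong to both $B^+$ and $B^-$. So $M^+(t)\ge M^-(t)$ for all $t$, and the first equality in \eqref{E_weak} gives
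\[
\E[\Pi^+\one_A]\le\E[\Pi^-\one_A].
\]
On the other hand, \eqref{E_signs} says that $W^+_\mu\le W^-_\mu$ almost surely on $A$ for each $\mu<\sqrt2$. So the second equality in \eqref{E_weak} gives the reverse inequality. Since $A\subseteq E_\lambda$ was arbitrary, $\Pi^+=\Pi^-$ almost surely on $E_\lambda$, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_speed}]
If $\cC$ occurs and $\ell<r$, then $E_\lambda$ occurs for some rational $\lambda\in[-\sqrt2,\sqrt2]$. By Proposition \ref{P_null}, therefore, $\ell=r$ almost surely on $\cC$. Since $I_-\le I\le I_+$, all three ratios converge to this value $\lambda_*\in[-\sqrt2,\sqrt2]$. The event $\cC\cap\{\lambda_*=\lambda\}$ is contained in $E_\lambda$, so there are no atoms.

For the support, let $-\sqrt2<\lambda_1<\lambda_2<\sqrt2$. By Proposition \ref{P_dom}, with the negative type numbered first, $Z_{\lambda_1}<0<Z_{\lambda_2}$ with positive probability. On this event the types coexist, as in the proof of Theorem \ref{T_coex}, and Lemma \ref{L_sign} gives $\lambda_1\le\lambda_*\le\lambda_2$. Hence the support is all of $[-\sqrt2,\sqrt2]$.
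\end{proof}

\section{Extensions}\label{S_ext}

The proof of Proposition \ref{P_coin} uses little about order or coexistence. It needs only a class of configurations preserved by the dynamics and by doubling, and an event that fails when all particles die. Apply it to all non-trivial configurations, and to the event that some type survives and $Z_\lambda=0$, for a fixed $|\lambda|<\sqrt2$. This event is shift invariant, so it is null, which recovers the non-equality of additive martingale limits proved in \cite{AAK}.

Order is essential in Section \ref{S_speed}. The questions raised in \cite{AAK} about several interfaces, particles that jump past each other, and higher dimensions are not addressed here.

\end{document}
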